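\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bM}{\mathbb M}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\negl}{\mathcal O(\Lambda^{-\infty})}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Enhanced binding is not monotone]
{Enhanced binding for the Pauli-Fierz operator is not monotone in the charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential which binds a particle thanks to the quantized radiation field can cease to bind it when the charge is increased. For a spinless particle with an infrared regular form factor and a large ultraviolet cutoff, we prove this for short-range wells of arbitrary shape. Without infrared regularization, we prove it at $\alpha\approx1/137$ for suitable potentials.
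\end{abstract}
\maketitle

\section{Introduction}

A short-range potential $\lambda W$ which is too weak to bind a Schr\"odinger particle may bind it once the particle is coupled to photons. Hiroshima and Spohn \cite{HS} found this effect in the dipole approximation, for large values of the fine structure constant $\alpha$. For the full Pauli-Fierz operator it was established for small $\alpha$ in \cite{HVV,CVV,CH}, and for all $\alpha>0$ by K\"onenberg and Matte \cite{KM}. Its strength is measured by the binding threshold $\lambda_1(\alpha)$. Near $\alpha=0$ the threshold drops at least linearly in $\alpha$, as shown by Catto, Exner and Hainzl \cite{CEH} and by Barbaroux, Linde and Vugalter \cite{BLV}. The latter authors asked how strong the effect is outside this asymptotic regime.

The usual explanation is that the photon cloud makes the particle heavier, and the more so the larger the charge. It suggests that $\lambda_1$ decreases with $\alpha$, so that a given potential has a single critical charge. In the dipole approximation, a transition from no binding at small charge to binding at large charge was proved in \cite{HSS}. For the Fr\"ohlich polaron, the effective mass does increase with the coupling \cite{BMSV}.

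We show that this picture fails for the full Pauli-Fierz operator. For an infrared regular form factor with large cutoff $\Lambda$, and for every short-range well, the threshold at a certain very large charge exceeds the threshold at a certain very small charge by a power of $\Lambda$. For the usual form factors, including the sharp cutoff, we construct potentials which bind at $\alpha=1/137$ and not at $\alpha=1/136$.

The reason is that, at large cutoff, the particle lives in a bubble from which it has expelled the fluctuations of the vector potential. This was proposed by Lieb and Loss \cite{LL}, worked out for product states by Bach and Hach \cite{BH}, and confirmed for the true self-energy by Futakuchi \cite{F1}. Futakuchi \cite{F2} also deduced a superlinear lower bound on the effective mass, and left upper bounds open. Now a larger charge makes the bubble \emph{smaller}. Our main estimate says that its inertia is essentially bounded by its volume, although the self-energy is far larger.

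To prove this estimate, we shift the velocity in the functional integral into the complex domain. This bounds the inertia by the change in energy caused by stiffening the photon oscillators. After localizing the bubble, we show that this change is of order one per mode. The preparatory steps follow ideas of Futakuchi: a Hardy inequality in field space and a coherent state trace bound from \cite{F1}, and position observables built from deep and shallow level sets of the field from \cite{F2}. We give proofs, because we need other form factors and explicit rates.

We do not treat spin, and we do not expect our lower bound on the threshold to be sharp. Whether monotonicity also fails for purely attractive potentials without infrared regularization remains open.

\section{Definitions and main results}

Let $\mathfrak F$ be the bosonic Fock space over $L^2(\R^3)\otimes\mathbb C^2$, and let $p=-i\nabla_x$. In units where $\hbar=c=2m=1$, we consider on $L^2(\R^3)\otimes\mathfrak F$ the operators
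$$
T=(p+\sqrt\alpha A(x))^2+H_f,\qquad H=T+\lambda W(x).
$$
Here $H_f=d\Gamma(|k|)$ and
$$
A(x)=\sum_{j=1,2}\int\frac{\zeta(|k|/\Lambda)}{2\pi|k|^{1/2}}\,\varepsilon_j(k)\big[e^{ikx}a_j(k)+e^{-ikx}a_j^*(k)\big]dk ,
$$
with orthonormal polarization vectors $\varepsilon_j(k)\perp k$. The profile $\zeta\ge0$ is bounded, supported in $[0,1]$, and not almost everywhere zero. Normal ordering would only add a constant. The potential $W$ is bounded and tends to zero at infinity. We set
$$
\Sigma=\inf\sigma(T),\qquad \lambda_1(\alpha,\Lambda)=\inf\{\lambda>0:\ \inf\sigma(H)<\Sigma\}.
$$

For $\lambda>\lambda_1$ the operator $H$ has a ground state \cite[Theorem 2.1]{GLL}. For $0<\lambda<\lambda_1$ it has none. Indeed, $H-\Sigma$ is then a convex combination of $T-\Sigma$ and another nonnegative operator, so a ground state of $H$ would be one of $T$. The latter would be unique \cite{H2}, hence translation invariant up to a phase, which is impossible.

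\begin{theorem}\label{main}
Let $\zeta\in C_c^\infty((0,1))$. Let $W$ be continuous and negative at some point, with $|W(x)|\le c(1+|x|)^{-2}$. For $0<\epsilon<10^{-3}$ put
$$
\alpha_-=\Lambda^{-\frac25+\epsilon},\qquad \alpha_+=\Lambda^{\frac{41}{76}} .
$$
Then, for all sufficiently large $\Lambda$,
$$
\lambda_1(\alpha_-,\Lambda)\le\Lambda^{-\frac65+\epsilon},\qquad
\lambda_1(\alpha_+,\Lambda)\ge\Lambda^{-\frac65+\frac1{380}-\epsilon}.
$$
\end{theorem}

Together with Hardy's inequality at $\alpha=0$, this gives

\begin{corollary}
For $\Lambda$ large and $\lambda=\Lambda^{-\frac65+\frac1{760}}$, the operator $H$ has no ground state at $\alpha=0$, has one at $\alpha=\alpha_-$, and has none at $\alpha=\alpha_+>\alpha_-$.
\end{corollary}

The second result needs no infrared regularization and applies to fixed charges. The potential in it changes sign.

\begin{theorem}\label{phys}
Let $\zeta$ be Riemann integrable, and fix $0<\alpha_1<\alpha_2<1000\,\alpha_1$. There is $w\in C_c^\infty(\R^3)$ such that, for $W(x)=\Lambda^{12/7}w(\Lambda^{6/7}x)$ and all sufficiently large $\Lambda$,
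$$
\lambda_1(\alpha_1,\Lambda)<1\le\lambda_1(\alpha_2,\Lambda).
$$
\end{theorem}

\section{Proof of the main Theorems}

\subsection{Scaling and known facts}

A dilation transforms $\Lambda^{-1}H$ into
\begin{equation}\label{scale}
h+\lambda\Lambda^{-1}W(x/\Lambda),\qquad h=\Lambda(p+a(x))^2+H_f ,
\end{equation}
where $a$ is $\sqrt\alpha A$ with cutoff $1$. Until Subsection~\ref{last}, $\zeta$ is smooth with support in $(\kappa,1)$, $\kappa>0$. The modes outside the shell $\kappa\le|k|\le1$ are then decoupled, and we remove them.

Let $\fh$ be the real Hilbert space of divergence free $L^2$ vector fields with Fourier support in this shell. We shall use the three dispersion relations $\omega=|k|$, $\omega\equiv\kappa$ and $\omega\equiv2$. For each of them we realize Fock space as $L^2(d\mu(q))$, where $\mu$ is the Gaussian measure over $\fh$ with covariance $(2\omega)^{-1}$. Then $H_\omega=d\Gamma(\omega)$ has the quadratic form $\frac12\|\nabla_q\Psi\|^2$. Put
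$$
a=\sqrt\alpha\,Gq,\qquad G=\sqrt{4\pi}\,\zeta(|k|)P_\perp(k),\qquad h_\omega=\Lambda(p+a)^2+H_\omega ,
$$
where $P_\perp$ is the transverse projection. Thus $h=h_{|k|}$. We also need an independent scalar field $q'$, with momenta in the shell and frequency $\kappa$, and the operators
$$
Y=d\Gamma(\kappa)+\sqrt\alpha\,(G'q')(x),\qquad G'=\sqrt{4\pi}\,\zeta(|k|),\qquad h'=h_2+Y .
$$
Completing the square gives $Y\ge-C\alpha$. The ground state energies of $h,h_\omega,h'$ are denoted by $E,E_\omega,E'$. We write $E(\cG)$ for the infimum of the energy over states vanishing outside a set $\cG$ of configurations $(x,q)$, and $E(r)$ if $\cG=\{|x|<r\}$; likewise for $E_\omega$ and $E'$.

Throughout, $\alpha$ is $\alpha_-$, $\alpha_+$ or a fixed number, $\Lambda$ is large, and
\begin{gather*}
R=(\Lambda/\alpha)^{1/7},\qquad K=\Lambda R^{-2}=\alpha R^5,\\
L=\Lambda^{\epsilon/100},\qquad D=LR,\qquad \delta=L^3\big(R^{-1/5}+(\alpha R^2)^{-1}\big).
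\end{gather*}
The radius of the bubble is of order $R$ and its energy is of order $K$. In all cases $\Lambda^{1/20}\le R\le\Lambda^{1/5}$ and $\delta\to0$. For $\alpha=\alpha_+$ we have
\begin{equation}\label{plus}
R=\Lambda^{5/76},\qquad\alpha=R^{41/5}.
\end{equation}
Constants $c,C$ do not depend on $\Lambda$, and $\negl$ means smaller than every negative power of $\Lambda$. Finally, let
$$
g=(2\pi)^{-3}\!\int\operatorname{tr}G(k)\,dk,\qquad\beta=g/\sqrt8,\qquad \cF(f)=\|\nabla f\|^2+2\beta\|f\|_1 .
$$

Let $x_t$, $0\le t\le\tau$, be Brownian motion with generator $\Lambda\Delta$. Define
\begin{gather*}
j(\nu,k)=\int_0^\tau e^{-i\nu t-ikx_t}P_\perp(k)\,dx_t,\qquad n(\nu,k)=\int_0^\tau e^{-i\nu t-ikx_t}dt,\\
S_\omega=\int\frac{|j|^2\,dm}{\nu^2+\omega^2},\qquad N=\int\frac{|n|^2\,dm}{\nu^2+\kappa^2},\qquad dm=\frac{\alpha\zeta(|k|)^2}{(2\pi)^3}\,d\nu\,dk .
\end{gather*}
By Plancherel's theorem, $N\le C\alpha\tau$. We rely on the following known results.

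\begin{theorem}\label{known}
$i)$ \cite{BH,F1} On normalized $f\ge0$, the functional $\cF$ has a minimum $e_*>0$ and, up to translations, a unique minimizer $f_*$. It has the form $c_1\sin(c_2|y|)/|y|+c_3$ in a ball, is zero outside, and vanishes exactly to second order at the boundary. By scaling, $\cF(f)\ge e_*\|f\|^{10/7}$ for all $f$.

$ii)$ \cite{H1,Sp} Let $w$ be a bounded potential, $e(\xi)$ the exponential vector of a one-photon state $\xi$, and $g_x=e^{-ikx}g_0$ the form factor of $a(x)$. Then
\begin{multline}\label{FK}
\bra f\otimes e(\xi),e^{-\tau(h_\omega+w)}f'\otimes e(\xi')\ket\\
=\int dx\,\mathbb E_x\Big[\overline{f(x_0)}f'(x_\tau)\,e^{-S_\omega-\int_0^\tau w(x_t)dt+I}\Big],
\end{multline}
$$
I=(\xi,e^{-\tau\omega}\xi')+i\int_0^\tau\big[(\xi,e^{-t\omega}g_{x_t})+(g_{x_t},e^{-(\tau-t)\omega}\xi')\big]\cdot dx_t .
$$
For $h'$ and vacuum vectors, $S_\omega$ is replaced by $S_2-N$. Moreover,
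\begin{equation}\label{dia}
\|(e^{-\tau(h_\omega+w)}\Psi)(x)\|\le e^{\tau\|w\|_\infty}\big(e^{\tau\Lambda\Delta}\|\Psi(\cdot)\|\big)(x),
\end{equation}
also with Dirichlet conditions on a ball.
\end{theorem}

\subsection{Properties of the self-energy operator at large cutoff}

We measure the local size of the field as follows. Let $\ell=R^{1/5}$, $s=R^{-9/5}$ and $\varrho(y)=(8\pi\ell^3)^{-1}e^{-|y|/\ell}$, and put
$$
V=R^{-3}+\varrho*|a|^2,\qquad U=\frac{sV}{s+V},\qquad \cN=\int\frac{|a(y)|^2}{(1+|y|)^4}\,dy .
$$
The standard bounds on field operators give $\cN\le C\alpha(H_\omega+1)$.

\begin{lemma}\label{mag}
Let $\psi\in H^1(\R^3)$ be normalized and supported in $|x|\le\Lambda$, and let $\varphi=|\psi|$. For almost every $q$,
$$
\|(p+a)\psi\|^2\ge(1-C/\ell)\int\big(|\nabla\varphi|^2+U\varphi^2\big)-R^{-3}-\Lambda^{-4}\cN .
$$
\end{lemma}

\begin{proof}
Since $U\le1$, the diamagnetic inequality settles the case $\cN>\Lambda^4$. Assume $\cN\le\Lambda^4$. We have $a=\curl\tilde a$ with $\tilde a=\curl(-\Delta)^{-1}a$, and both $a$ and $\tilde a$ are convolutions of $a$ with fixed Schwartz functions. Hence $Q=|a|^2+|\tilde a|^2$ satisfies $Q(y)\le C\Lambda^4(1+|y|)^4$ everywhere, and
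$$
Q(y)\le C\int_{|z|<\ell}\frac{|a(y-z)|^2}{(1+|z|)^4}\,dz+R^{-3}\qquad(|y|\le2\Lambda).
$$
It follows that $Q\le C\ell^3V$ for $|y|\le2\Lambda$, and $\varrho*Q\le CV$ for $|y|\le\Lambda$. Let $\sigma=U/V$. Since $V(y)\le e^{|y-z|/\ell}V(z)$,
\begin{equation}\label{kern}
\varrho(y-z)\sigma(z)Q(y)\le Cs\qquad(|y|\le2\Lambda).
\end{equation}
In the integrals below, distances $|y-z|>r:=\ell(\log\Lambda)^2$ contribute $\negl$. Thus $\theta=\varrho*\sigma$ obeys
\begin{equation}\label{theta}
0\le\theta\le1,\qquad|\nabla\theta|\le\theta/\ell,\qquad\theta Q\le Csr^3\le R^{-1}\ \text{ on }\operatorname{supp}\psi .
\end{equation}

Let $Q'$ be $Q$ or $|a|^2$. Compare $\varphi(y)$ with $\varphi(z)$ in the $L^2$ space of the measure $\varrho(y-z)\sigma(z)Q'(y)\,dy\,dz$. By \eqref{kern},
$$
\Big|\Big(\int\theta Q'\varphi^2\Big)^{\frac12}-\Big(\int\sigma(\varrho*Q')\varphi^2\Big)^{\frac12}\Big|\le C(sr^5)^{\frac12}\|\nabla\varphi\|+\negl ,
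$$
and $(sr^5)^{1/2}\le1/\ell$. With $\Theta=\|(p+a)\psi\|^2+\int U\varphi^2\ge cR^{-3}$, we obtain
\begin{equation}\label{aver}
\int\theta Q\varphi^2\le C\Theta,\qquad\int\theta|a|^2\varphi^2\ge\int U\varphi^2-R^{-3}-C\Theta/\ell .
\end{equation}

The current $J=\Re\,\bar\psi(p+a)\psi$ satisfies $|\curl J-\varphi^2\curl a|\le|(p+a)\psi|^2$. Integrating by parts twice and using \eqref{theta} and \eqref{aver}, we find
\begin{align*}
\int\theta a\cdot J=\int\tilde a\cdot\curl(\theta J)&=\int\theta\varphi^2\,\tilde a\cdot\curl a+\mathcal O(\Theta/\ell)\\
&=\int\theta\varphi^2|a|^2+\mathcal O(\Theta/\ell).
\end{align*}
The lemma now follows from \eqref{aver} on integrating
$$
|(p+a)\psi|^2=|\nabla\varphi|^2+|J|^2/\varphi^2\ge|\nabla\varphi|^2+2\theta a\cdot J-\theta|a|^2\varphi^2 .
$$
\end{proof}

\begin{lemma}\label{hardy}
For every bounded open set $B\subset\R^3$,
$$
H_\omega\ge(1-C\ell^{-3})\,\alpha\beta^2\int_BV^{-1}-C|B| .
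$$
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth transverse Fourier multiplier supported in the shell, with $0\le\chi\le1$ and $\chi G=G$. Put $b=\chi\omega q$, $\gamma=\sqrt\alpha\,g/2$, and
$$
Z=\chi\tilde Z,\qquad\tilde Z(y)=\int_B\varrho(y-z)\Big(\frac{\gamma\,a(y)}{V(z)}-b(y)\Big)dz .
$$
The Schwarz inequality and Gaussian integration by parts give
\begin{equation}\label{ibp}
\begin{split}
\tfrac12\|\nabla_q\Psi\|^2&\ge-\Re\bra\nabla_q\Psi,Z\Psi\ket-\tfrac12\|Z\Psi\|^2\\
&=\tfrac12\big\bra\Psi,\big(\operatorname{div}_qZ-2(b,\tilde Z)-\|Z\|^2\big)\Psi\big\ket .
\end{split}
\end{equation}
Since $\int\varrho=1$,
$$
2(b,\tilde Z)+\|Z\|^2\le\int_Bdz\int dy\,\varrho(y-z)\Big(\frac{\gamma^2|a(y)|^2}{V(z)^2}-|b(y)|^2\Big)\le\gamma^2\int_BV^{-1}.
$$
With $\varrho_z=\varrho(\cdot-z)$ we have $\nabla_qV(z)=2\sqrt\alpha\,G(\varrho_za)$, and therefore
$$
\operatorname{div}_qZ=2\gamma^2\int_BV^{-1}-C|B|-2\sqrt\alpha\,\gamma\int_B\frac{(\varrho_za,G\varrho_za)}{V(z)^2}\,dz .
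$$
The last numerator is at most $C\ell^{-3}V(z)$, and $\gamma^2/2=\alpha\beta^2$.
\end{proof}

For a normalized state $\Psi$ let $F(q)=\|\Psi(\cdot,q)\|$, and let $\bM$ denote the mean with respect to $F^2d\mu$. Put
$$
f_q(y)=R^{3/2}\frac{|\Psi(Ry,q)|}{F(q)},\qquad u_q(y)=\frac{\beta}{R^2U(Ry)} .
$$
For $f\ge0$ supported in a ball $B$ and $u>0$, define
$$
\cE_B(f,u)=\|\nabla f\|^2+\beta\int_B\Big(\frac{f^2}u+u\Big)=\cF(f)+\beta\int_B\frac{(f-u)^2}u .
$$

\begin{proposition}\label{bubble}
$i)$ If $\Psi$ is normalized and supported in $|x|\le1000D$, then, with $B=\{|y|<1000L\}$,
$$
\bra\Psi,h_\omega\Psi\ket\ge K(1-C\delta)\,\bM\,\cE_B(f_q,u_q)-C\delta K .
$$

$ii)$ Let $f\ge0$ be normalized, Lipschitz and compactly supported, and let $\varphi=R^{-3/2}f(\cdot/R)$. Some normalized state $\varphi\otimes F$ has $h_\omega$-energy at most $K(\cF(f)+C_fR^{-1/2})$. In particular, $E_\omega(D)\le K(e_*+C\delta)$.

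$iii)$ Let $f_n\ge0$ be normalized and supported in $B_n$, with $\cE_{B_n}(f_n,u_n)\to e_*$. After translations, along a subsequence, $f_n\to f_*$ in $H^1\cap L^1$ and $1_{B_n}u_n\to f_*$ in $L^1$.
\end{proposition}

\begin{proof}
For i), add Lemma~\ref{mag}, multiplied by $\Lambda$, to Lemma~\ref{hardy} for the ball $RB$, and use $V^{-1}=U^{-1}-s^{-1}$. The errors $\Lambda R^{-3}$, $\alpha D^3/s$ and $D^3$ are $\mathcal O(\delta K)$. The term $\Lambda^{-3}\cN$ is at most $C\Lambda^{-2}(H_\omega+1)$.

For ii), let $\mathsf S=(2\Lambda\alpha\,G\varphi^2G)^{1/2}$, and take $F$ proportional to $e^{-(q,\mathsf Sq)/2}$. As $\varphi$ is real, the energy equals
$$
\Lambda\|\nabla\varphi\|^2+\tfrac12\Tr\mathsf S(\omega+\mathsf S)^{-1}\mathsf S\le\Lambda\|\nabla\varphi\|^2+(\Lambda\alpha/2)^{1/2}\Tr|\varphi G| .
$$
Consider the coherent states $\Phi_{y,k,i}=r^{-3/2}\eta((x-y)/r)e^{ikx}e_i(k)$. Here $\|\eta\|=1$, $\hat\eta\in C_c^\infty$, and the $e_i(k)$ form an orthonormal eigenbasis of $G(k)$. The function $(G-G(k))\Phi_{y,k,i}$ vanishes for $|k|>2$ and is bounded by $Cr^{-5/2}(1+|x-y|/r)^{-10}$. The resolution of the identity gives
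\begin{equation}\label{trace}
\begin{split}
\Tr|\varphi G|&\le(2\pi)^{-3}\sum_i\iint\|\varphi G\Phi_{y,k,i}\|\,dy\,dk\\
&\le g\int\varphi+C_fR^{3/2}\Big(\frac rR+\frac1r\Big).
\end{split}
\end{equation}
The choice $r=R^{1/2}$ proves ii).

In iii), the sequence $f_n$ is bounded in $H^1\cap L^1$, and by interpolation $\|f_n\|_3\ge c$. After translations it has a nonzero weak limit $f$ \cite{Li}. The Brezis-Lieb lemma \cite{BL} gives $\cF(f_n)=\cF(f)+\cF(f_n-f)+o(1)$. Since $t^{5/7}+(1-t)^{5/7}>1$ for $0<t<1$, Theorem~\ref{known}~i) forces $\|f\|=1$ and $\cF(f_n-f)\to0$. So $f$ is a minimizer. Finally,
$$
\Big(\int_{B_n}|f_n-u_n|\Big)^2\le\int_{B_n}\frac{(f_n-u_n)^2}{u_n}\int_{B_n}u_n\longrightarrow0 .
$$
\end{proof}

A confined particle interacts with few modes. For $D\le r\le1000D$, compress multiplication by $1_{\{|y|<2r\}}$ to $\fh$. Let $\Pi_0$ be the spectral projection of this operator for $[\frac12,1]$, and let $\Pi_1=1-\Pi_0$. Computing the trace, and using the spectral theorem, we get
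\begin{equation}\label{slep}
\operatorname{rank}\Pi_0\le Cr^3,\quad\|\Pi_0f\|^2\le2\!\int_{|y|<2r}\!|f|^2,\quad\|\Pi_1f\|^2\le2\!\int_{|y|>2r}\!|f|^2 .
\end{equation}

\begin{lemma}\label{dec}
Let $\omega$ be constant and $H^1_\omega=d\Gamma(\omega\Pi_1)$. In the Schr\"odinger representation of $q_0=\Pi_0q$, let
$$
h^0_\omega=\Lambda(p+\sqrt\alpha\,Gq_0)^2+\tfrac12\big(-\Delta_{q_0}+\omega^2\|q_0\|^2-\omega\operatorname{rank}\Pi_0\big).
$$

$i)$ As forms on states supported in $|x|<r$, we have $h_\omega=h^0_\omega+H^1_\omega+\negl(h_\omega+1)$.

$ii)$ $E_2(r)\ge E_\kappa(r)-Cr^3$.

$iii)$ If $B\subset\{3r<|y|<\Lambda\}$, Lemma~\ref{hardy} holds with $H^1_\omega$ in place of $H_\omega$, up to an error $\negl(H_\omega+1)$.
\end{lemma}

\begin{proof}
The kernel of $G$ is a Schwartz function. Hence \eqref{slep} gives $|(G\Pi_1q)(x)|^2\le\negl(H_\omega+1)$ for $|x|<r$, which proves i). Part ii) follows from i) and $h_2^0\ge h^0_\kappa-\operatorname{rank}\Pi_0$.

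For iii), replace $\nabla_q$ by $\Pi_1\nabla_q$ in the first line of \eqref{ibp}. This produces the extra term $\Re\bra\nabla_q\Psi,\Pi_0Z\Psi\ket$. By \eqref{slep} and the decay of $\varrho$ and of the kernel of $\chi$, we have $\|\Pi_0Z\|^2\le\negl(H_\omega+1)$.
\end{proof}

\subsection{Localization of the dressed particle}

Localizing in $x$ is too expensive, because the kinetic energy carries the factor $\Lambda$. We localize instead the position of the bubble, which can be read off from the field.

For a real function $\vartheta(x,q)$ put $\Gamma(\vartheta)=\Lambda|\nabla_x\vartheta|^2+\frac12\|\nabla_q\vartheta\|^2$. For vector valued functions we sum over components. All functions used below have bounded $\Gamma$. If $\sum\chi_i^2=1$, the IMS formula reads
$$
\sum_i\bra\chi_i\Psi,h\chi_i\Psi\ket=\bra\Psi,h\Psi\ket+\sum_i\bra\Psi,\Gamma(\chi_i)\Psi\ket .
$$
It holds for $h'$ as well, since $Y$ commutes with functions of $(x,q)$. So does the next lemma.

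\begin{lemma}\label{cut}
Suppose that $\Gamma(\vartheta)\le\gamma\le\Lambda$ on $\cG$, and that $E(\cG\cap\{\vartheta>0\})\ge E(\cG)+L\gamma$. Then $E(\cG\cap\{\vartheta<1\})\le E(\cG)+\negl$.
\end{lemma}

\begin{proof}
Fix an integer $l$. Let $\Psi$ be supported in $\cG$ with energy at most $E(\cG)+\eta$, and let $\pi_i$ be the probability of $\vartheta>i/l$ in this state. Apply the IMS formula to two functions of $\vartheta$ which switch over between $i/l$ and $(i+1)/l$. This gives
$$
L\gamma\,\pi_{i+1}\le Cl^2\gamma\,\pi_i+\eta .
$$
Thus $\pi_{l-1}\le(Cl^2/L)^{l-1}+o(1)$ as $\eta\to0$. For $i=l-1$, the piece of $\Psi$ supported in $\{\vartheta<1\}$ has normalized energy at most $E(\cG)+2\eta+Cl^2\gamma\pi_{l-1}$. Since $l$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{loc}
$i)$ For $10D\le r\le\Lambda$, we have $E(r)\le E+CL^8\alpha R\,r^{-2}$.

$ii)$ For $\alpha=\alpha_+$, we have $E'(1000D)\le E'+CL^6R^3$.
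\end{proposition}

\begin{proof}
For a level $t>0$ and $z\in R\mathbb Z^3$, let
$$
m_z=R^{-3}\int_{|y-z|<R}\min\{1,t/V(y)\}\,dy .
$$
The formula for $\nabla_qV$ and the Schwarz inequality yield
$$
\Gamma(m_z)\le C\alpha R^{-6}\int_{|y-z|<R,\,V>t}t^2V^{-3}\le C\alpha/(tR^3).
$$
Choose Lipschitz functions $\eta_0,\eta_1,\eta_2:[0,\infty)\to[0,1]$ which equal $1$ on $[0,1]$, $[3,6]$, $[0,4]$ and vanish outside $[0,2]$, $[2,7]$, $[0,5]$, respectively. Given a provisional centre $X(x,q)$, a length $d\in\{D,100D\}$ and a constant $c_0>0$, write $\eta_{i,z}=\eta_i(|z-X|/d)$ and define
\begin{gather*}
\vartheta=\max\Big\{4-\frac1{c_0}\max_z\eta_{0,z}m_z,\ \frac1{c_0}\max_z\eta_{1,z}m_z-1\Big\},\\
\tilde X=X+\frac{\sum_z(z-X)\,\eta_{2,z}(m_z-2c_0)_+}{\max\{c_0,\sum_z\eta_{2,z}(m_z-2c_0)_+\}} .
\end{gather*}
Then
\begin{equation}\label{est1}
|\tilde X-X|\le5d,\qquad\Gamma(\vartheta)\le C\,\Gamma(X)d^{-2}+C\alpha/(tR^3).
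\end{equation}
Where $\vartheta<1$, the sum in the denominator exceeds $c_0$, and all terms with $3d\le|z-X|\le6d$ vanish. There $\tilde X$ is a weighted mean of $\mathcal O(L^3)$ lattice points and is locally independent of $X$. Consequently,
\begin{equation}\label{est2}
\Gamma(\tilde X)\le CD^2L^6\alpha/(tR^3)\qquad\text{on }\{\vartheta<1\}.
\end{equation}

\emph{First step.} Take $X=x$, $d=D$, $t=R^{-2}$ and
$$
c_0=\frac16\min_{y_0\in\R^3}\max_{z\in\mathbb Z^3}\int_{|y-z|<1}\min\{1,f_*(y-y_0)/\beta\}\,dy>0 .
$$
Call the resulting functions $\vartheta_1$ and $X_1$. We claim that states supported in $\{\vartheta_1>0\}$ have $h_\omega$-energy at least $K(e_*+c)$.

At a cost $CKL^{-2}$ we may localize $x$ in a ball of radius $D/10$, say around $0$. For almost every $q$ with $F(q)>0$, there is then an $x$ in this ball with $\vartheta_1(x,q)>0$. Suppose that $\cE_B(f_q,u_q)\to e_*$ along a sequence of such $q$, with $\Lambda\to\infty$. By Proposition~\ref{bubble}~iii), $1_Bu_q$ approaches in $L^1$ a function $f_*(\cdot-y_0)$ with $|y_0|\le L/10+C$. Since $t/V(Ry)=u_q(y)/\beta-R^{-1/5}$, we get $\max\eta_{0,z}m_z>5c_0$ and $\max\eta_{1,z}m_z<c_0$ for all $|x|\le D/10$. This contradicts $\vartheta_1>0$. Hence $\cE_B(f_q,u_q)\ge e_*+2c$, and Proposition~\ref{bubble}~i) proves the claim.

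By Proposition~\ref{bubble}~ii), both $E$ and $E'\le E_2$ are at most $K(e_*+o(1))$. Also $Y\ge-o(K)$, and \eqref{est1} gives $\Gamma(\vartheta_1)\le CKL^{-2}$. With $\cG_1=\{\vartheta_1<1\}$, Lemma~\ref{cut} shows that
$$
E(\cG_1)\le E+\negl,\qquad E'(\cG_1)\le E'+\negl .
$$
On $\cG_1$ we have $\Gamma(X_1)\le CL^8\alpha R$ by \eqref{est2}. Use a partition of unity in the variable $X_1$, with balls of radius $r/3$. Since $|X_1-x|\le5D$, translation invariance gives i).

\emph{Second step.} Let $\alpha=\alpha_+$. Repeat the construction with $X=X_1$, $d=100D$, $t=\alpha R^{-6}$ and $c_0/2$ in place of $c_0$. Call the results $\vartheta_2$ and $X_2$. By \eqref{plus} and \eqref{est1}, both $\Gamma(X_1)D^{-2}$ and $\Gamma(\vartheta_2)$ are at most $R^8$ on $\cG_1$.

Consider a state supported in $\cG_1\cap\{\vartheta_2>0\}$. At a cost $CR^8$ we may localize it to $|X_1|\le D$, and then $|x|<7D$. As $m_z$ increases with $t$, the first entry in the definition of $\vartheta_2$ is negative on $\cG_1$. So the second is positive, which implies
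$$
\alpha\int_{100D<|y|<800D}V^{-1}\ge c\,\alpha R^3/t=cR^9 .
$$
We apply Lemma~\ref{dec} with $r=7D$. Part i) gives $h_2^0+Y\ge E'-1$ on this ball, and part iii) bounds $H_2^1$ from below. The result is
$$
E'(\cG_1\cap\{\vartheta_2>0\})\ge E'+cR^9 .
$$
By Lemma~\ref{cut}, the set $\cG_2=\cG_1\cap\{\vartheta_2<1\}$ satisfies $E'(\cG_2)\le E'+\negl$. On $\cG_2$ we have $\Gamma(X_2)\le CD^2L^6R^3$ and $|X_2-x|\le505D$. Localizing $X_2$ in balls of radius $D$ gives ii).
\end{proof}

\subsection{The self-energy operator with nonzero total momentum}

The operator $h$ commutes with the total momentum $P=p+P_f$, where $P_f=d\Gamma(k)$. The next lemma bounds the inertia of the dressed particle by a difference of two ground state energies.

\begin{lemma}\label{comp}
$i)$ For bounded $w$, the quantity $\inf\sigma(h_\omega+w)$ does not increase if $\zeta$ is decreased or $\omega$ is increased pointwise. This also holds for the general profiles of Section 2. In particular, $E_\kappa\ge E\ge E_2\ge E'$.

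$ii)$ There is $v_0>0$, independent of $\alpha$ and $\Lambda$, such that
$$
h-v\cdot P\ge E-Cv^2(E-E'+1)\qquad\text{for }v\in\R^3,\ |v|\le v_0 .
$$
\end{lemma}

\begin{proof}
The vectors $\Phi=f\otimes e(\xi)$ with $f\in C_c^\infty$ span a dense subspace. It therefore suffices to bound the exponential growth rate of their semigroup expectations as $\tau\to\infty$. Constants $C_\Phi$ may depend on $\Phi,\alpha,\Lambda$, but not on $\tau$.

The Fourier transform of $e^{-\omega|t|}$ is $2\omega/(\nu^2+\omega^2)$. Hence the Schwarz inequality gives, in \eqref{FK},
\begin{equation}\label{bdry}
|I|\le C_\Phi(1+S_\omega^{1/2})\le\eta S_\omega+C_{\Phi,\eta}\qquad(0<\eta<1).
\end{equation}
The nonnegative variable $S_\omega$ is monotone in $\zeta$ and $\omega$. We apply H\"older's inequality with weights $1-\eta$ and $\eta$ for the measure $|f(x_0)f(x_\tau)|\,dx\,d\mathbb P_x$, whose mass is at most $\|f\|^2$. The nontrivial factor is, by \eqref{FK}, a vacuum expectation for the comparison operator. Letting $\tau\to\infty$ and then $\eta\to0$ proves i).

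For ii), write $S=S_{|k|}$. Let first $u\in\R^3$, and use \eqref{FK} with $f'=f(\cdot-\tau u)$ and $\xi'=e^{-i\tau u\cdot k}\xi$. The Cameron-Martin shift $x_t\mapsto x_t+tu$ gives
\begin{multline}\label{shift}
\bra\Phi,e^{-\tau(h+iu\cdot P)}\Phi\ket\\
=e^{-\frac{\tau u\cdot u}{4\Lambda}}\int dx\,\mathbb E_x\Big[\overline{f(x_0)}f(x_\tau)\,e^{-\frac{u\cdot(x_\tau-x_0)}{2\Lambda}}e^{-S(u)+I(u)}\Big],
\end{multline}
where, with $u_\perp=P_\perp(k)u$,
$$
S(u)=\int\frac{|j|^2+2u_\perp\cdot\Re(j\bar n)+(u_\perp\cdot u_\perp)|n|^2}{(\nu-u\cdot k)^2+k^2}\,dm .
$$
The term $I(u)$ is obtained from $I$, with $\xi'=\xi$, on replacing $\omega$ by $|k|+iu\cdot k$ and $dx_t$ by $dx_t+u\,dt$.

For complex $u$ in a small fixed ball we have $\Re S(u)\ge\frac12S-CN$ and, as in \eqref{bdry}, $|I(u)|\le C_\Phi(1+S^{1/2})$. So the right hand side of \eqref{shift} is analytic in this ball. So is the left hand side, because $h-v\cdot P$ is bounded below for $|v|<1$. We may therefore set $u=iv$.

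Let $\mathsf D=(\nu^2+k^2)^{-1}$. The inverse of $(\nu-iv\cdot k)^2+k^2$ has modulus at most $C\mathsf D$. Its real part is at least $\mathsf D-Cv^2\mathsf D^2$, and its imaginary part is $\mathcal O(|v|\mathsf D^{3/2})$. The mixed term in the numerator is now purely imaginary. Hence it contributes to the real part at most
$$
Cv^2\mathsf D^{3/2}|j||n|\le Cv^2\big(\mathsf D^2|j|^2+\mathsf D|n|^2\big).
$$
On the shell we have $\mathsf D^2\le C(\mathsf D-(\nu^2+4)^{-1})$ and $\mathsf D\le(\nu^2+\kappa^2)^{-1}$. Thus, with $t=Cv^2\le1$,
\begin{equation}\label{key}
\Re S(iv)\ge(1-t)\,S+t\,(S_2-N).
\end{equation}
Moreover, $|I(iv)|\le\eta(\Re S(iv)+C\alpha\tau)+C_{\Phi,\eta}$. The two terms in \eqref{key} are the actions of $h$ and $h'$. H\"older's inequality with weights $(1-\eta)(1-t)$, $(1-\eta)t$ and $\eta$ gives, as before,
$$
\inf\sigma(h-v\cdot P)\ge(1-t)E+tE'-v^2/(4\Lambda).
$$
\end{proof}

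\begin{proposition}\label{diff}
For $\alpha=\alpha_+$, we have $E-E'\le CL^6R^3$.
\end{proposition}

\begin{proof}
Let $r=1000D$. Lemmas~\ref{dec}~ii) and \ref{comp}~i) give $E_2(r)\ge E-Cr^3$. In view of Proposition~\ref{loc}~ii), it remains to prove
\begin{equation}\label{goal}
E'(r)\ge E_2(r)-CL^3R^3 .
\end{equation}

As in the polaron estimate of Lieb and Thomas \cite{LT}, we make the scalar field classical at a cost of order one per mode. Split its modes as in \eqref{slep}. On completing the square, those in the range of $\Pi_1$ contribute at least $-1$. For the others we drop the kinetic energy of the oscillators. With Dirichlet conditions on $|x|=r$, this gives
\begin{equation}\label{class}
E'(r)\ge\inf_{z\in L^2}\Big[\tfrac12\kappa^2\|z\|^2+\inf\sigma\big(h_2+\sqrt\alpha\,G'z\big)\Big]-Cr^3 .
\end{equation}
Since $\|G'z\|_\infty\le C\|z\|$, the bracket is at least $E_2(r)$ unless $\|\sqrt\alpha\,G'z\|_\infty\le C\alpha$. In that case, choose a normalized $\Psi$ in the spectral subspace of $h_2+\sqrt\alpha\,G'z$ within distance $1$ of the bottom. Let $\rho(x)=\|\Psi(x)\|^2$. Completing the square in $z$ shows that the bracket is at least
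\begin{equation}\label{pekar}
E_2(r)-1-C\alpha\|G'\rho\|^2 .
\end{equation}

We have $\bra\Psi,h_2\Psi\ket\le E_2(r)+C\alpha$, so Proposition~\ref{bubble} gives $\bM\cF(f_q)\le e_*+C\delta$. Also, $\Psi$ is the image of a vector of bounded norm under the semigroup at time $1/K$. Hence \eqref{dia} gives $\|\rho\|_\infty\le CR^{-3}$.

Write $\varphi_q=|\Psi(\cdot,q)|/F(q)$, so that $\rho=\bM\varphi_q^2$. Let $\varphi^<_q$ be obtained from $\varphi_q$ by a fixed smooth radial multiplier, equal to $1$ near $0$ and supported in $|k|\le\kappa/2$. Then $G'(\varphi_q^<)^2=0$ and $\bM(\varphi^<_q)^2\le C\|\rho\|_\infty$. By the Schwarz inequality,
$$
\|G'\rho\|^2\le C\big\|\bM(\varphi_q-\varphi_q^<)(\varphi_q+\varphi_q^<)\big\|^2\le CR^{-3}\,\bM\|\varphi_q-\varphi_q^<\|^2 .
$$
The function $\tilde f_q=e^{\Delta/R^2}f_q\ge0$ has the same integral as $f_q$. Therefore
$$
\|\varphi_q-\varphi_q^<\|^2\le C\int k^2(1-e^{-2k^2})|\hat\varphi_q|^2=CR^{-2}\big(\cF(f_q)-\cF(\tilde f_q)\big).
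$$
Furthermore, $\cF(\tilde f_q)\ge e_*\|\tilde f_q\|^2\ge e_*(1-2R^{-2}\cF(f_q))$. Altogether, by \eqref{plus},
$$
\alpha\|G'\rho\|^2\le C\alpha R^{-5}\delta\le CL^3R^3 .
$$
With \eqref{class} and \eqref{pekar}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\alpha=\alpha_-$. The potential in \eqref{scale} is at most $-c\lambda/\Lambda$ on a ball of radius $c\Lambda$. By Proposition~\ref{loc}~i), some state supported in this ball has $h$-energy at most $E+CL^8\alpha R\Lambda^{-2}$. Since $\alpha R=\Lambda^{-\frac15+\frac{6\epsilon}7}$, we get
$$
\lambda_1(\alpha_-,\Lambda)\le CL^8\alpha R/\Lambda\le\Lambda^{-\frac65+\epsilon}.
$$

Let now $\alpha=\alpha_+$. Lemma~\ref{comp}~ii) and Proposition~\ref{diff} give $h-E\ge v\cdot P-Mv^2$ for $|v|\le v_0$, where $M=CL^6R^3$. As $h$ and $P$ commute, we may optimize over $v$ for each value of $P$. Since $M$ is large, this yields
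$$
h-E\ge(4M)^{-1}\min\{P^2,1\}.
$$
Conjugation by $e^{ix\cdot P_f}$ turns $P$ into $p$ and leaves the potential unchanged. Splitting a function into momenta below and above $1$, and applying Hardy's inequality to the first part, we get $(\Lambda^2+x^2)^{-1}\le8\min\{p^2,1\}$. On the other hand,
$$
|\lambda\Lambda^{-1}W(x/\Lambda)|\le C\lambda\Lambda\,(\Lambda^2+x^2)^{-1}.
$$
So the operator \eqref{scale} is bounded below by $E$ whenever $\lambda\le c/(M\Lambda)$. By \eqref{plus},
$$
\lambda_1(\alpha_+,\Lambda)\ge cL^{-6}\Lambda^{-91/76}\ge\Lambda^{-\frac65+\frac1{380}-\epsilon}.
$$
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{phys}}\label{last}

Now $\zeta$ is Riemann integrable and $\alpha$ is fixed. For a bounded continuous function $w$, put
$$
e_\alpha(w)=\inf_{\|f\|=1}\Big\{\|\nabla f\|^2+2\beta\sqrt\alpha\,\|f\|_1+\int w|f|^2\Big\}.
$$
We first show that
\begin{equation}\label{limit}
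\lim_{\Lambda\to\infty}\Lambda^{-12/7}\inf\sigma\big(T+\Lambda^{12/7}w(\Lambda^{6/7}x)\big)=e_\alpha(w).
\end{equation}
For $w=0$ and the sharp cutoff, this is the result of \cite{F1}.

Given $\eta>0$, choose $\zeta_1\in C_c^\infty((0,1))$ and $\zeta_2\in C_c^\infty(\R^3)$ such that
$$
0\le\zeta_1\le\zeta,\qquad(\zeta-\zeta_1)(|k|)\le\zeta_2(k),\qquad\int\zeta_2<\eta .
$$
For the lower bound, Lemma~\ref{comp}~i) allows us to replace $\zeta$ by $\zeta_1$. We then localize $x$ in balls of radius $D$, at a cost $CKL^{-2}$, and use Proposition~\ref{bubble}~i). For the upper bound we use the states of Proposition~\ref{bubble}~ii), leaving the modes in an arbitrarily small neighbourhood of $k=0$ in the vacuum. If $G_1$ corresponds to $\zeta_1$, then
$$
\Tr|\varphi G|\le\Tr|\varphi G_1|+C\Tr|\varphi\,\zeta_2(p)| ,
$$
and the estimate \eqref{trace} applies to both terms. Letting $\eta\to0$ proves \eqref{limit}.

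Let $\rho_i$ be the square of the centred minimizer for $e_{\alpha_i}(0)$, and let $r_i$ be the radius of its support. By scaling, $r_1/r_2=(\alpha_2/\alpha_1)^{1/7}\in(1,3)$. By Theorem~\ref{known}~i), $\rho_i$ is smooth in its ball and vanishes exactly to fourth order at the boundary. Repeated integration by parts gives
$$
\hat\rho_i(\xi):=\int\rho_i(y)\cos(\xi\cdot y)\,dy=C_i|\xi|^{-6}\big(\cos(r_i|\xi|)+o(1)\big),\qquad C_i\ne0,
$$
as $|\xi|\to\infty$. Along $r_2|\xi|=(l+\frac12)\pi$, $l\in\mathbb N$, the numbers $\cos(r_1|\xi|)$ do not tend to zero, because $r_1/r_2$ is not an odd integer. So there are $\xi$ and $b>0$ with $|\hat\rho_2(\xi)|<b<|\hat\rho_1(\xi)|$.

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For $L_1$ large, the function
$$
w_1(y)=b-\operatorname{sgn}(\hat\rho_1(\xi))\cos(\xi\cdot y)\,\chi(y/L_1)
$$
satisfies $\int w_1\rho_1<0$, and $w_1*\rho_2\ge3b'$ everywhere for some $0<b'<b$. For all small $\gamma>0$ we then have
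\begin{equation}\label{strict}
e_{\alpha_2}\big(\gamma(w_1-b')\big)>e_{\alpha_2}(0).
\end{equation}
Otherwise there would be a minimizing sequence for $e_{\alpha_2}(0)$ with $\int w_1f_n^2\le2b'$, contrary to Proposition~\ref{bubble}~iii).

Fix such a $\gamma$, and set $w=\gamma w_1\chi(\cdot/L_2)$ with $L_2$ large. Then $\int w\rho_1<0$, so that $e_{\alpha_1}(w)<e_{\alpha_1}(0)$. By \eqref{limit}, $\lambda_1(\alpha_1,\Lambda)<1$ for large $\Lambda$.

For $\alpha=\alpha_2$ and $\lambda=1$, apply the IMS formula in the variable $y=\Lambda^{6/7}x$, with one function supported in $|y|<L_2$ and one in $|y|>L_2/2$. The localization error is supported in the annulus where they overlap. For $L_2$ large it is at most $\gamma b'\Lambda^{12/7}$, and $w=\gamma b$ on this annulus. On the outer piece, the potential minus the error is nonnegative, so the energy is at least $\Sigma$. On the inner piece it is at least $\Lambda^{12/7}\gamma(w_1-b')$, and the energy exceeds $\Sigma$ by \eqref{limit} and \eqref{strict}. Hence $H\ge\Sigma$, that is, $\lambda_1(\alpha_2,\Lambda)\ge1$. \qed

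\begin{thebibliography}{99}
\bibitem{BH} V.~Bach, A.~Hach, On the ultraviolet limit of the Pauli-Fierz Hamiltonian in the Lieb-Loss model, arXiv:2004.06494.
\bibitem{BLV} J.-M.~Barbaroux, H.~Linde, S.~Vugalter, Quantitative estimates on the enhanced binding for the Pauli-Fierz operator, arXiv:math-ph/0508025.
\bibitem{BMSV} R.~Bazaes, C.~Mukherjee, M.~Sellke, S.R.S.~Varadhan, Effective mass of the Fr\"ohlich polaron and the Landau-Pekar-Spohn conjecture, arXiv:2307.13058.
\bibitem{BL} H.~Brezis, E.H.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{CEH} I.~Catto, P.~Exner, C.~Hainzl, Enhanced binding revisited for a spinless particle in non-relativistic QED, arXiv:math-ph/0403012.
\bibitem{CH} I.~Catto, C.~Hainzl, Self-energy of one electron in non-relativistic QED, J. Funct. Anal. 207 (2004).
\bibitem{CVV} T.~Chen, V.~Vougalter, S.~Vugalter, The increase of binding energy and enhanced binding in nonrelativistic QED, J. Math. Phys. 44 (2003).
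\bibitem{F1} S.~Futakuchi, The sharp leading asymptotics of the self-energy of the spinless Pauli-Fierz model, arXiv:2610.34122.
\bibitem{F2} S.~Futakuchi, The effective mass of the Pauli-Fierz electron: a cutoff-independent lower bound and the breakdown of mass renormalization, arXiv:2610.34125.
\bibitem{GLL} M.~Griesemer, E.H.~Lieb, M.~Loss, Ground states in non-relativistic quantum electrodynamics, Invent. Math. 145 (2001).
\bibitem{HVV} C.~Hainzl, V.~Vougalter, S.~Vugalter, Enhanced binding in non-relativistic QED, Comm. Math. Phys. 233 (2003).
\bibitem{H1} F.~Hiroshima, Functional integral representation of a model in quantum electrodynamics, Rev. Math. Phys. 9 (1997).
\bibitem{H2} F.~Hiroshima, Ground states of a model in nonrelativistic quantum electrodynamics II, J. Math. Phys. 41 (2000); Self-adjointness of the Pauli-Fierz Hamiltonian for arbitrary values of coupling constants, Ann. Henri Poincar\'e 3 (2002).
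\bibitem{HS} F.~Hiroshima, H.~Spohn, Enhanced binding through coupling to a quantum field, Ann. Henri Poincar\'e 2 (2001).
\bibitem{HSS} F.~Hiroshima, H.~Spohn, A.~Suzuki, The no-binding regime of the Pauli-Fierz model, J. Math. Phys. 52 (2011).
\bibitem{KM} M.~K\"onenberg, O.~Matte, On enhanced binding and related effects in the non- and semi-relativistic Pauli-Fierz models, arXiv:1207.5638.
\bibitem{LL} E.H.~Lieb, M.~Loss, Self-energy of electrons in non-perturbative QED, in: Differential Equations and Mathematical Physics, AMS/IP, 2000.
\bibitem{LT} E.H.~Lieb, L.E.~Thomas, Exact ground state energy of the strong-coupling polaron, Comm. Math. Phys. 183 (1997).
\bibitem{Li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{Sp} H.~Spohn, Dynamics of Charged Particles and Their Radiation Field, Cambridge University Press, 2004, Chapter 14.
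\end{thebibliography}

\end{document}
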